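\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{D}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\par\smallskip\noindent}

\begin{document}

\title[A sharp threshold for a nonlocal obstacle problem]{A sharp threshold for the Liouville property in a nonlocal obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
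We study the solutions, tending to $1$ at infinity, of the bistable equation
$$\int_{\R^N\setminus K}J(x-y)\big(u(y)-u(x)\big)\D y+f(u(x))=0,\qquad x\in\R^N\setminus K,$$
and show that the tail of $J$ decides whether starshaped obstacles $K$ force them to be constant. If $|z|^{2N}J(z)$ is radially non-decreasing, continuous solutions are constant for every starshaped $K$ and every bistable $f$ with $\int_0^1f>0$. If $J$ has a finite moment of some order greater than $2N-2$, there are a smooth starshaped $K$ and a cubic $f$ for which the energy has a continuous non-constant local minimiser. In the plane the two exponents match: for the usual families of kernels, the Liouville property holds for all starshaped obstacles if and only if $J$ has infinite variance. We also prove this property for the regional fractional Laplacian of any order. Finally, if discontinuous solutions are allowed, convexity is the optimal condition on a planar obstacle.
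\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a bistable front meets an obstacle, it may invade all the available space, or it may leave a region behind in which the population never settles. The outcome is governed by a Liouville property: must a steady state which is close to $1$ far from the obstacle be equal to $1$ everywhere? For Brownian dispersal the answer is yes whenever the obstacle is starshaped. For dispersal by jumps, the known positive answers concern convex obstacles and their small perturbations.

The purpose of this paper is to find out for which jump laws the Brownian theorem survives. The answer is the reverse of what the diffusion approximation suggests. The theorem holds for kernels with heavy tails, whose large scale behaviour is not Brownian. It fails for all kernels with light tails, including the Gaussian and compactly supported ones. In dimension two we locate the transition exactly.

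\subsection{The obstacle problem and earlier work}

Let $N\ge2$, let $K\subset\R^N$ be compact and let $\Omega:=\R^N\setminus K$. We consider
\begin{equation}\label{P}
\left\{\begin{array}{rl}
Lu+f(u)=0&\text{in }\Omega,\\
0\le u\le1&\text{in }\Omega,\\
u(x)\to1&\text{as }|x|\to\infty,
\end{array}\right.
\qquad Lu(x):=\int_\Omega J(x-y)\big(u(y)-u(x)\big)\D y .
\end{equation}
The local counterpart of \eqref{P}, with the Laplacian and Neumann conditions, was studied by Berestycki, Hamel and Matano \cite{BHM}. They proved that $u\equiv1$ if $K$ is starshaped or directionally convex, and that this can fail for other obstacles. Perturbations and large dilations of obstacles were treated in \cite{Bou} and \cite{GHS}.

Problem \eqref{P} was introduced by Brasseur, Coville, Hamel and Valdinoci \cite{BCHV}. For convex $K$, they proved that $u\equiv1$ if $u$ is continuous, or if $u$ is measurable and $\max f'<1/2$. They also dealt with small H\"older deformations of convex sets, and conjectured that their result on measurable solutions extends to all starshaped obstacles \cite[Remark 2.7]{BCHV}. Brasseur and Coville \cite{BC1} then found continuous non-constant solutions outside a pierced annulus, which is not starshaped, and asked for the optimal geometric assumptions on $K$. The link between \eqref{P} and the large time behaviour of fronts is developed in \cite{BC2,QLS}. Coville \cite{Cov} extended the theorem on convex obstacles to the regional fractional Laplacian.

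The theorem on convex obstacles is proved by sliding a planar sub-solution. This works because the obstacle lies behind a supporting hyperplane, so that every jump it suppresses has a favourable sign. No such sign is available for a starshaped obstacle, and we use the energy instead.

\subsection{Assumptions, notations and definitions}

Except in Theorem \ref{T:sing}, the kernel satisfies
\begin{equation}\label{J}
\left\{\begin{array}{l}
J\in L^1(\R^N)\text{ is non-negative, radially symmetric and has unit mass},\\
J\ge c_0\text{ a.e. in }B_{r_0}\text{ for some }c_0,r_0>0.
\end{array}\right.
\end{equation}
We write $J(r)$ for its value on $|z|=r$, and set
$$\JJ(x):=\int_\Omega J(x-y)\D y,\qquad T(r):=\int_{|z|>r}J(z)\D z .$$
The function $f\in C^1([0,1])$ is called \emph{bistable} if, for some $\theta\in(0,1)$,
\begin{equation}\label{B}
\left\{\begin{array}{l}
f(0)=f(\theta)=f(1)=0,\quad f<0\text{ in }(0,\theta),\quad f>0\text{ in }(\theta,1),\\
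f'(0)<0,\quad f'(\theta)>0,\quad f'(1)<0,\quad \max f'<1,\quad\int_0^1f>0 .
\end{array}\right.
\end{equation}
Our Liouville theorems for starshaped obstacles only need the weaker assumption
\begin{equation}\label{F}
f\in C^1([0,1]),\qquad f(1)=0>f'(1),\qquad W(s):=\int_s^1f>0\ \text{ for }s\in[0,1).
\end{equation}
Note that $W(s)$ is then comparable to $(1-s)^2$. By \cite[Lemma 3.2]{BCHV}, if
\begin{equation}\label{R}
\max_{[0,1]}f'<\inf_\Omega\JJ,
\end{equation}
then every measurable $u:\Omega\to[0,1]$ with $Lu+f(u)=0$ a.e. has a representative which is uniformly continuous in $\overline\Omega$. The energy of the problem is
$$\E(u):=\frac12\Q(u,u)+\int_\Omega W(u),\qquad
\Q(u,\varphi):=\frac12\iint_{\Omega\times\Omega}J(x-y)\big(u(x)-u(y)\big)\big(\varphi(x)-\varphi(y)\big).$$
For $X,Y\subset\R^N$ and a given function $u$ we also write
$$D(X,Y):=\iint_{X\times Y}J(x-y)\big(u(x)-u(y)\big)^2\D x\D y .$$

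\begin{definition}
The set $K$ is \emph{spirallike} if, after a translation, there is a skew-symmetric matrix $A$ such that the similarities $S_h:=e^{h(I+A)}$ satisfy $S_{-h}K\subset K$ for all $h\ge0$. Equivalently, $S_h\Omega\subset\Omega$ for all $h\ge0$.
\end{definition}

Starshaped sets are those for which one can take $A=0$. Another example is a disc with an arm that winds any number of times along a logarithmic spiral.

\section{Main results}

\subsection{Starshaped obstacles and the tail of the kernel}

Our first result is a Liouville theorem which needs neither convexity, nor regularity of $K$, nor flatness of $f$.

\begin{theorem}\label{T:pos}
Assume \eqref{J} and \eqref{F}, that $J\in W^{1,1}(\R^N)$, and that
\begin{equation}\label{H}
r\mapsto r^{2N}J(r)\ \text{ is non-decreasing}.
\end{equation}
Let $K$ be starshaped, or more generally spirallike. Then $u\equiv1$ is the only solution of \eqref{P} in $C(\Omega)$. If \eqref{R} holds, it is also the only measurable solution.
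\end{theorem}

A restriction on the decay of $J$ cannot be avoided, whatever the shape of the kernel.

\begin{theorem}\label{T:neg}
Assume \eqref{J} and that
\begin{equation}\label{M}
\int_{\R^N}|z|^qJ(z)\D z<\infty\quad\text{for some }q>2N-2 .
\end{equation}
Then there are a starshaped obstacle $K$ with $C^\infty$ boundary and a cubic $f$ satisfying \eqref{B}, \eqref{R} and $\max f'<1/2$, such that \eqref{P} has a non-constant solution $u\in C(\overline\Omega)$. Moreover $\E(u)\le\E(v)$ for every $v:\Omega\to[0,1]$ close enough to $u$ in $L^1(\Omega)$.
\end{theorem}

For $J$ proportional to $(1+|z|^2)^{-p/2}$, $p>N$, Theorem \ref{T:pos} applies if $p\le2N$ and Theorem \ref{T:neg} applies if $p>3N-2$. These exponents coincide when $N=2$, which gives the main result of the paper.

\begin{corollary}\label{C}
Let $N=2$. Assume \eqref{J}, that $J\in W^{1,1}(\R^2)$, and that $t\mapsto\log J(e^t)\in[-\infty,\infty)$ is concave. The following are equivalent.
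\begin{itemize}
\item[(i)] For every starshaped $K$ and every bistable $f$, the only continuous solution of \eqref{P} is $u\equiv1$.
\item[(ii)] For every smooth starshaped $K$ and every bistable $f$ satisfying \eqref{R}, the only measurable solution of \eqref{P} is $u\equiv1$.
\item[(iii)] $\int_{\R^2}|z|^2J(z)\D z=\infty$.
\end{itemize}
\end{corollary}

The concavity assumption holds for the profiles $e^{-r^\beta}$, $(1-r^2)_+^\beta$, $(1+r^2)^{-p/2}$, $(1+r)^{-p}$ and $(1+r^p)^{-1}$, with $\beta>0$ and $p>2$.

\begin{remark}
The conjecture of \cite{BCHV} is thus false for every kernel satisfying \eqref{J} and \eqref{M}, even under \eqref{R}, while it is true for continuous solutions under the assumptions of Theorem \ref{T:pos}. Our results are not sharp for $N\ge3$, where they leave the range $2N<p\le3N-2$ undecided.
\end{remark}

The following heuristic picture explains the exponent in \eqref{M}. Dig into a large ball one narrow conical channel and, next to it, a wide bundle of much finer channels. Diffusion along the bundle is slow, but its volume is large. Individuals jump between the two, so the bundle acts on the narrow channel as an additional reaction term. At distance $r$ from the centre, the diffusion in the narrow channel has strength $r^{N-1}$, and this reaction has strength about $r^{N-1}T(\alpha r)$, where $\alpha$ is the angle between the channel and the bundle. The energy of an interface is the geometric mean $\big(r^{2N-2}T(\alpha r)\big)^{1/2}$. Under \eqref{M} it \emph{increases} as the interface moves inwards, although every channel becomes narrower, and the interface is stopped.

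\subsection{Singular kernels and mixed operators}

Let now $J\ge0$ be radial with $\int\min(1,|z|^2)J<\infty$, let $a\ge0$, and add $a\int_\Omega\nabla u\cdot\nabla\varphi$ to the definition of $\Q(u,\varphi)$. This is the form of $a\Delta+L$ with its natural Neumann conditions. We call $u:\Omega\to[0,1]$ a \emph{weak solution} if $a\int_X|\nabla u|^2+D(X,\Omega)<\infty$ for every bounded open set $X\subset\Omega$, and
\begin{equation}\label{weak}
\Q(u,\varphi)=\int_\Omega f(u)\varphi
\end{equation}
for all bounded $\varphi$ with bounded support and $\Q(\varphi,\varphi)<\infty$. When $a=0$ and $J\in L^1$, solutions of \eqref{P} are weak solutions, by Fubini's theorem.

\begin{theorem}\label{T:sing}
Assume \eqref{F} and \eqref{H}, and let $K$ be spirallike. Suppose either that $a>0$, or that there are $s\in(0,1)$ and $c>0$ such that
\begin{equation}\label{sing}
J(z)\ge c|z|^{-N-2s}\ \text{ in }B_1,\qquad |\Omega\cap B_r(x)|\ge cr^N\ \text{ for }x\in\Omega,\ r\le1 .
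\end{equation}
Then every weak solution which tends to $1$ at infinity is equal to $1$ a.e.
\end{theorem}

Since $N+2s<2N$, this covers the regional fractional Laplacian of every order outside any Lipschitz starshaped obstacle, whereas \cite{Cov} requires convexity. For $a=1$ and $J=0$, it extends the result of \cite{BHM} on starshaped obstacles to spirallike ones.

\subsection{Discontinuous solutions}

If neither continuity nor \eqref{R} is imposed, the question of \cite{BC1} has a complete answer in the plane.

\begin{theorem}\label{T:cvx}
Assume \eqref{J}, that $J\in W^{1,1}(\R^N)$ and that $\int|z|J<\infty$.
\begin{itemize}
\item[(i)] If $K$ is convex and $f$ is bistable, every measurable solution of \eqref{P} equals $1$ a.e.
\item[(ii)] Let $N=2$, and let $K$ be the closure of its interior and not convex. For every large $\lambda$ there is a bistable $f$ such that \eqref{P}, with the obstacle $\lambda K$, has a measurable solution which is not a.e. equal to $1$.
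\end{itemize}
\end{theorem}

Dilating $K$ amounts to contracting $J$. Hence a planar obstacle which is the closure of its interior has the Liouville property for measurable solutions, for all such $J$ and $f$, if and only if it is convex. Part (i) removes the condition $\max f'<1/2$ from \cite[Theorem 2.3]{BCHV} for bistable $f$. Part (ii), applied to a multiple of $(1+|z|^2)^{-2}$, shows that continuity cannot be dropped from Theorem \ref{T:pos}.

\medskip\noindent\textbf{Origin of the methods.} Theorems \ref{T:pos} and \ref{T:sing} rest on an inequality of Pohozaev type \cite{Poh}. Testing with a dilate of the solution, under a monotonicity condition on the kernel, is an idea of Ros-Oton and Serra \cite{RS}, who treated Dirichlet problems and $W^{1,r}$ solutions. Here we must do without Sobolev regularity. Trapping a local minimiser behind an energy barrier goes back to Matano \cite{Mat} and Kohn and Sternberg \cite{KS}, and the convexity used in Lemma \ref{L:lsc} is also exploited in \cite[Section 6.1]{BCHV}. Theorem \ref{T:cvx} adapts the sliding method of \cite{BCHV} and uses the pinning of discontinuous states known from \cite{BFRW,BCh}.

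\medskip\noindent\textbf{Outline of the paper.} Section \ref{S3} contains four lemmas. Theorems \ref{T:pos} and \ref{T:sing} are proved in Section \ref{S4}. In Section \ref{S5} we build an energy barrier in a homogenised medium, and in Section \ref{S6} we deduce Theorem \ref{T:neg} and Corollary \ref{C}. Section \ref{S7} is devoted to Theorem \ref{T:cvx}.

\section{Some auxiliary results}\label{S3}

We first relate the condition at infinity to the finiteness of the energy.

\begin{lemma}\label{L:fin}
Assume \eqref{F}.
\begin{itemize}
\item[(i)] If $u$ is a weak solution tending to $1$ at infinity, then $1-u\in L^2(\Omega)$ and $\E(u)<\infty$. Moreover \eqref{weak} holds for every bounded $\varphi\in L^2(\Omega)$ which tends to $0$ at infinity and has $\Q(\varphi,\varphi)<\infty$.
\item[(ii)] Assume \eqref{J} and $\max f'<1$. If $u:\Omega\to[0,1]$ solves $Lu+f(u)=0$ a.e. and $\E(u)<\infty$, then $u\to1$ at infinity, up to a null set.
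\end{itemize}
\end{lemma}

\begin{proof}
Let $v=1-u$.

(i) There are $R,c>0$ such that $f(u)\ge cv$ outside $B_R$. For $\delta>0$ the function $\varphi_\delta=(v-\delta)^+$ is admissible in \eqref{weak}, so
$$\Q(\varphi_\delta,\varphi_\delta)\le\Q(v,\varphi_\delta)=-\int_\Omega f(u)\varphi_\delta\le|B_R|\max|f|-c\int_{\Omega\setminus B_R}\varphi_\delta^2 .$$
Fatou's lemma gives the first claim. For the second, test with $\operatorname{sign}(\varphi)(|\varphi|-\delta)^+$ and let $\delta\to0$. Dominated convergence applies because $f(u)\in L^2(\Omega)$ and $\Q(u,u)<\infty$.

(ii) Here $v\in L^2\cap L^\infty$, so $J*(v\one_\Omega)\to0$ at infinity. The equation gives
$$J*(v\one_\Omega)=\JJ v+f(u)\ge(\JJ-\max f')\,v,$$
and $\JJ\to1$ at infinity.
\end{proof}

The next lemma replaces the chain rule for solutions which are only continuous.

\begin{lemma}\label{L:env}
Let $I$ be an interval and $\Phi\in C^1(I\times[0,1])$. Let $\sigma:I\to[0,1]$ be continuous, with $\partial_s\Phi(t,\sigma(t))=0$ for all $t\in I$. Then $t\mapsto\Phi(t,\sigma(t))$ is of class $C^1$, with derivative $\partial_t\Phi(t,\sigma(t))$.
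\end{lemma}

\begin{proof}
Fix $t'<t''$ in $I$ and $k\ge1$, and set $s_i=\sigma(t')+\frac ik(\sigma(t'')-\sigma(t'))$. By the intermediate value theorem there are $t'=t_0\le\dots\le t_k=t''$ with $\sigma(t_i)=s_i$. We have
$$\Phi(t_{i+1},s_{i+1})-\Phi(t_i,s_i)=\int_{t_i}^{t_{i+1}}\partial_t\Phi(t,s_{i+1})\D t+\Phi(t_i,s_{i+1})-\Phi(t_i,s_i).$$
The last difference is $o(1/k)$ uniformly in $i$, because $\partial_s\Phi(t_i,s_i)=0$. Sum over $i$ and let $k\to\infty$. The difference quotient of $\Phi(t,\sigma(t))$ over $[t',t'']$ then lies between the minimum and the maximum of $\partial_t\Phi$ on $[t',t'']\times\sigma([t',t''])$. The claim follows by continuity.
\end{proof}

We also need a standard Poincar\'e inequality.

\begin{lemma}\label{L:poi}
Assume \eqref{J}. If $Q$ is a rectangular box whose sides have length at least $r_0/4$, and $m$ is the mean of $u\in L^2(Q)$, then
$$\int_Q(u-m)^2\le C(N,c_0,r_0)\,(\operatorname{diam}Q)^2\,D(Q,Q).$$
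\end{lemma}

\begin{proof}
Cut $Q$ into congruent cells with sides between $\delta$ and $2\delta$, where $\delta=r_0/(8\sqrt N)$. If two cells $X,Y$ are equal or share a face, then $J(x-y)\ge c_0$ on $X\times Y$. Denoting by $m_X$ the mean of $u$ on $X$, we get $\int_X(u-m_X)^2\le CD(X,X)$ and $|X|(m_X-m_Y)^2\le CD(X,Y)$. On a grid with at most $k$ points in each direction,
$$\sum_X(m_X-m)^2\le k^2\sum_{X\sim Y}(m_X-m_Y)^2,$$
by the Cauchy--Schwarz inequality in one dimension and tensorisation. Since $k\le\operatorname{diam}Q/\delta$, the result follows.
\end{proof}

Finally, for measurable $\rho,u:\R^N\to[0,1]$, we set
$$\E_\rho(u):=\frac14\iint J(x-y)\big(u(x)-u(y)\big)^2\rho(x)\rho(y)\D x\D y+\int W(u)\rho ,$$
so that $\E=\E_{\one_\Omega}$. Below, $\rightharpoonup$ denotes weak-$*$ convergence in $L^\infty$.

\begin{lemma}\label{L:lsc}
Assume \eqref{J} and \eqref{F}. Let $\rho_j,\rho,u_j,u$ take values in $[0,1]$, with $\rho_j\rightharpoonup\rho$ and $u_j\rho_j\rightharpoonup u\rho$. Suppose that all the $\rho_j$ vanish outside a set $Z$ on which $J*\rho\ge2\max f'$. Then $\E_\rho(u)\le\liminf\E_{\rho_j}(u_j)$.
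\end{lemma}

\begin{proof}
Let $B$ be a ball, and let $\E^B_\rho$ be the energy in which the variable $x$ is restricted to $B$ in both integrals. As $\E^B_\rho\uparrow\E_\rho$ when $B\uparrow\R^N$, it suffices to prove the claim for $\E^B$. Expanding the square gives
$$\E^B_\rho(u)=\int\Psi(x,u)\rho-\frac12\int_Bu\rho\;J*(u\rho),$$
where
$$\Psi(x,s):=\one_B\Big(\frac{J*\rho}4s^2+W(s)\Big)+\frac{J*(\one_B\rho)}4s^2 .$$
The functions $J*\rho_j$ and $J*(u_j\rho_j)$ converge uniformly on $B$, and $J*(\one_B\rho_j)$ converges in $L^1(\R^N)$. Therefore
$$\E^B_{\rho_j}(u_j)=\int\Psi(x,u_j)\rho_j-\frac12\int_Bu\rho\;J*(u\rho)+o(1).$$
For $x\in Z$ the function $\Psi(x,\cdot)$ is convex, so
$$\Psi(x,u_j)\rho_j\ge\Psi(x,u)\rho_j+\partial_s\Psi(x,u)(u_j\rho_j-u\rho_j).$$
Since $\Psi(\cdot,u)$ and $\partial_s\Psi(\cdot,u)$ are integrable, the integral of the right-hand side tends to $\int\Psi(x,u)\rho$.
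\end{proof}

\section{The case of heavy tails: proofs of the Liouville type results}\label{S4}

\subsection{Integrable kernels: proof of Theorem \ref{T:pos}}

Let $u\in C(\Omega)$ solve \eqref{P}, and write $U(x,y)=(u(x)-u(y))^2$.

\step{Step 1: the energy density is of class $C^1$}
For $(x,s)\in\R^N\times[0,1]$ let
$$\Phi(x,s):=\frac12\int_\Omega J(x-y)\big(s-u(y)\big)^2\D y+W(s),$$
and let $e(x):=\Phi(x,u(x))$ for $x\in\Omega$. As $J\in W^{1,1}$, the function $\Phi$ is of class $C^1$. The equation says exactly that $\partial_s\Phi(x,u(x))=0$. Lemma \ref{L:env}, applied on segments, shows that $e\in C^1(\Omega)$ and
\begin{equation}\label{grad}
\nabla e(x)=\frac12\int_\Omega\nabla J(x-y)\,U(x,y)\D y .
\end{equation}
In particular $\nabla e$ is bounded. Moreover $e\ge0$, and $e\in L^1(\Omega)$ by Lemma \ref{L:fin}.

\step{Step 2: a Pohozaev inequality}
Fix $\eta\in C^\infty_c(\R^N,[0,1])$ equal to $1$ near $0$, and set $\eta_R=\eta(\cdot/R)$ and $X(x)=(I+A)x$. By \eqref{H}, we have $2NJ+z\cdot\nabla J\ge0$ a.e. The integrals
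$$\int(2NJ+z\cdot\nabla J)\eta_R=\int J\,(N\eta_R-z\cdot\nabla\eta_R)$$
are bounded in $R$. By Fatou's lemma and radial symmetry, $|z||\nabla J|=|z\cdot\nabla J|\in L^1(\R^N)$. Since $1-u\in L^2(\Omega)$, it follows that
\begin{equation}\label{dom}
|x-y|\,|\nabla J(x-y)|\,U(x,y)\in L^1(\Omega\times\Omega).
\end{equation}

Let $\psi=e\eta_R\ge0$. For $h\ge0$, the inclusion $S_h\Omega\subset\Omega$ gives
$$\int_\Omega e^{Nh}\psi(S_hx)\D x=\int_{S_h\Omega}\psi\le\int_\Omega\psi .$$
The curves $h\mapsto S_hx$ stay in $\Omega$, where $\nabla\psi$ is bounded, so we may differentiate at $h=0^+$. We obtain $\int_\Omega(N\psi+X\cdot\nabla\psi)\le0$. Using \eqref{grad} and the oddness of $\nabla J$, this reads
$$\int_\Omega e\,(N\eta_R+X\cdot\nabla\eta_R)+\frac14\iint_{\Omega\times\Omega}\big((\eta_RX)(x)-(\eta_RX)(y)\big)\cdot\nabla J(x-y)\,U(x,y)\le0 .$$
The fields $\eta_RX$ are Lipschitz uniformly in $R$. By \eqref{dom} we can let $R\to\infty$. Since $Az\cdot\nabla J(z)=0$, the result is
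\begin{equation}\label{poho}
N\int_\Omega W(u)+\frac14\iint_{\Omega\times\Omega}\big(2NJ+z\cdot\nabla J\big)\big|_{z=x-y}\;U(x,y)\D x\D y\le0 .
\end{equation}
Both terms are non-negative. Hence $W(u)=0$, that is, $u\equiv1$. Under \eqref{R}, measurable solutions are continuous, which gives the last assertion. \qed

\subsection{Singular kernels: proof of Theorem \ref{T:sing}}

Let $u$ be a weak solution tending to $1$. Choose $R$ so large that, outside $B_R$, the values of $u$ lie in an interval $[1-\delta,1]$ on which $W$ is convex. For $h>0$ let
$$u_h:=u\circ S_h,\qquad w_h:=u_h-u,\qquad\omega(h):=\|w_h\|_{L^2(\Omega\cap B_R)} .$$
Below, $C$ does not depend on $h$.

\step{Step 1: comparison of the energies}
By \eqref{H} we have $e^{-2Nh}J(e^{-h}z)\le J(z)$, and also $e^{(2-N)h}\le1$. A change of variables and $S_h\Omega\subset\Omega$ then give $\Q(u_h,u_h)\le\Q(u,u)$ and $\int_\Omega W(u_h)\le e^{-Nh}\int_\Omega W(u)$. By Lemma \ref{L:fin} we can use $w_h$ in \eqref{weak}, and so
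$$\E(u_h)-\E(u)=\frac12\Q(w_h,w_h)+\int_\Omega\big(W(u_h)-W(u)-W'(u)w_h\big).$$
The last integrand is non-negative outside $B_R$ and at least $-Cw_h^2$ inside. Therefore
\begin{equation}\label{key}
\frac12\Q(w_h,w_h)+(1-e^{-Nh})\int_\Omega W(u)\le C\omega(h)^2 .
\end{equation}

\step{Step 2: the bound $\omega(h)\le Ch$}
If $a>0$, this follows from $\nabla u\in L^2(\Omega)$ by integrating along the curves $t\mapsto S_tx$, which stay in $\Omega$.

Assume now \eqref{sing}, and let $w$ be any function. For $x\in\Omega\cap B_R$ and $y\in\Omega\cap B_h(x)$, with $h$ small, both $|x-y|$ and $|S_hx-y|$ are at most $Ch\le1$. We average the inequality
$$\big(w(S_hx)-w(x)\big)^2\le2\big(w(S_hx)-w(y)\big)^2+2\big(w(y)-w(x)\big)^2$$
over these $y$ and integrate in $x$. By \eqref{sing}, this gives $\|w\circ S_h-w\|^2_{L^2(\Omega\cap B_R)}\le Ch^{2s}\Q(w,w)$. Take $w=w_h$, and note that $w_{2h}=2w_h+(w_h\circ S_h-w_h)$. With \eqref{key} we find
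$$\omega(2h)\ge(2-Ch^s)\,\omega(h)\qquad\text{for small }h .$$
Since $\sum_j2^{-js}<\infty$, iteration yields $\omega(2^{-j})\le C2^{-j}$.

In both cases, we divide \eqref{key} by $h=2^{-j}$ and let $j\to\infty$. This gives $\int_\Omega W(u)=0$, so $u=1$ a.e. \qed

\section{Construction of an energy barrier}\label{S5}

In this section and in the proof of Theorem \ref{T:neg}, we assume \eqref{J} and \eqref{M}. We set $n=N-1$, so that $q>2n\ge2$, and write $x=(x_1,x')$ with $x'=(x_2,\dots,x_N)$. The constants $c,C,c_1,c_2,C_3$ depend only on $N$, $J$ and $q$. We work with a density $\rho$ in place of $\one_\Omega$. Four parameters $\Lambda$, $g$, $\ell$, $\theta$ will be fixed, in this order.

\subsection{The scales and the density}

Let $\tau(s):=\int_{\{z_2>s\}}J(z)\D z$. By radial symmetry, $T(r)\le2N\tau(r/\sqrt N)$.

\begin{lemma}\label{L:scale}
There are numbers $g\ge r_0/2$ with $g^2\tau(g)$ positive and arbitrarily small, such that
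\begin{equation}\label{decay}
\tau(tg)\le t^{-q}\tau(g)\qquad\text{for all }t\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $g_*=\sup\{s:\tau(s)>0\}\in[r_0,\infty]$. The function $s^q\tau(s)$ is continuous and tends to $0$ as $s\uparrow g_*$. For $b\in[r_0/2,g_*)$, let $g$ be a maximum point of this function on $[b,\infty)$. Then \eqref{decay} holds and $b\le g<g_*$. Also $g^2\tau(g)\le Cg^q\tau(g)\to0$ as $b\uparrow g_*$.
\end{proof}

Given $\Lambda\ge8$ and $g$ as in Lemma \ref{L:scale}, we write $\tau_0=\tau(g)$ and define
\begin{equation}\label{param}
M:=\Lambda^{3q/n},\quad\eps:=\Lambda^{-2q},\quad d:=Mg,\quad H:=(\eps\tau_0)^{-1/2},\quad\kappa:=\tau_0M^{-n}.
\end{equation}
By \eqref{decay}, if $\Lambda$ is large enough then, independently of $g$,
\begin{equation}\label{trunc}
T(d/2)\le2N\big(M/(2\sqrt N)\big)^{-q}\tau_0\le\tau_0/2 .
\end{equation}
Once $\Lambda$ is fixed, Lemma \ref{L:scale} lets us choose $g$ such that
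\begin{equation}\label{small}
\tau_0d^2\le\eps,\qquad8\kappa\le c_1\eps,
\end{equation}
where $c_1$ is the constant of Lemma \ref{L:mass} below. In particular $g\le d\le H$.

For $\theta\in[1/4,1/2)$ we take
$$f(s):=4\kappa\,s(1-s)(s-\theta).$$
Then $\max f'\le2\kappa\le1/8$, and $f$ is bistable. With $G(s):=s^2(1-s)^2$, we have
\begin{equation}\label{WG}
\kappa G(s)\le W(s)\le\kappa G(s)+\kappa(\tfrac12-\theta)\one_{\{s<1\}} .
\end{equation}

For large $\ell$ we consider two disjoint thin cones,
\begin{align*}
\Gamma_1&:=\Big\{x_1>0,\ \ x'\in\frac{gx_1}{\ell}\big(-\tfrac14,\tfrac14\big)^n\Big\},\\
\Gamma_2&:=\Big\{x_1>0,\ \ x'\in\frac{gx_1}{\ell}\Big(\big(\tfrac12,M\big)\times(-M,M)^{n-1}\Big)\Big\}.
\end{align*}
With $R:=3\Lambda\ell$, we define
$$\rho:=1\ \text{ outside }B_R,\qquad\rho:=(\one_{\Gamma_1}+\eps\one_{\Gamma_2})\one_{\{x_1>\ell/2\}}\ \text{ in }B_R,\qquad Z:=\{\rho>0\}.$$
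Thus $\Gamma_1$ is the narrow channel, and $\Gamma_2$ is the homogenised bundle.

\begin{lemma}\label{L:mass}
There is $c_1\in(0,1/2]$ such that $J*\rho\ge c_1\eps$ in $Z$ for all large $\ell$.
\end{lemma}

\begin{proof}
If $|x|\ge R$, then $\rho=1$ in a half-space whose boundary contains $x$, so $J*\rho(x)\ge1/2$. Otherwise $x\in\Gamma_i$ for some $i$ and $x_1>\ell/2$, and $|x'|\le x_1$ for large $\ell$. Consider the points $y\in\Gamma_i$ with $0<y_1-x_1<r_0/4$ and $|y'-(y_1/x_1)x'|<r_0/4$. They lie in $B_{r_0}(x)$ and satisfy $\rho(y)\ge\eps$. They form a set of measure at least $c$, because the relevant sections of $\Gamma_i$ are boxes with sides at least $r_0/8$.
\end{proof}

\subsection{Interfaces near $x_1=\ell$ are expensive}

Let $k_*=\lceil H/d\rceil$, so that $H\le k_*d\le2H$. For $1\le k\le k_*$ we set
\begin{align*}
P_k&:=\big(\ell+kd,\ell+(k+1)d\big)\times g\big(-\tfrac14,\tfrac14\big)^n,\\
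Q_k&:=\big(\ell+(k-1)d,\ell+(k+2)d\big)\times g\Big(\big(\tfrac34,M\big)\times(-M,M)^{n-1}\Big).
\end{align*}
Let $P$ be the box which is the union of the $P_k$, up to a null set. For large $\ell$, all these boxes lie in $B_R\cap\{\ell\le x_1\le3\ell/2\}$. Hence $\rho=1$ on $P$ and $\rho=\eps$ on each $Q_k$.

\begin{lemma}\label{L:low}
There is $c_2>0$ such that, for all large $\ell$ and all $\theta\in[1/4,1/2)$, every $u:\R^N\to[0,1]$ with mean $1/2$ on $P$ satisfies $\E_\rho(u)\ge c_2\,g^n/H$.
\end{lemma}

\begin{proof}
Let $E=\E_\rho(u)$. Each point belongs to at most three of the $Q_k$, so
\begin{equation}\label{parts}
D(P,P)+\eps\sum_kD(P_k,Q_k)+\eps^2\sum_kD(Q_k,Q_k)+\eps\kappa\sum_k\int_{Q_k}G(u)\le CE .
\end{equation}
Let $m_k$ be the mean of $u$ on $Q_k$, and let $V_k=\int_{Q_k}(u-m_k)^2$. By Lemma \ref{L:poi}, \eqref{parts} and \eqref{small},
\begin{equation}\label{var}
\eps\tau_0\sum_kV_k\le C\eps\tau_0d^2\sum_kD(Q_k,Q_k)\le C\frac{\tau_0d^2}{\eps}E\le CE .
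\end{equation}

We now transfer the potential from $Q_k$ to $P_k$. Let $Y=\{z:z_2>g,\ |z|\le d/2\}$. By \eqref{trunc} we have $\tau_0/2\le\int_YJ\le\tau_0$. Also $P_k+Y\subset Q_k$. Multiply the inequality
$$(u(x)-m_k)^2\le2\big(u(x)-u(x+z)\big)^2+2\big(u(x+z)-m_k\big)^2$$
by $J(z)$ and integrate over $(x,z)\in P_k\times Y$. This gives
$$\tau_0\int_{P_k}(u-m_k)^2\le4D(P_k,Q_k)+4\tau_0V_k .$$
Since $\sqrt G$ is $1$-Lipschitz on $[0,1]$,
\begin{equation}\label{G}
G(s)\le2G(s')+2(s-s')^2\qquad\text{for }s,s'\in[0,1].
\end{equation}
In particular $|Q_k|G(m_k)\le2\int_{Q_k}G(u)+2V_k$. As $\tau_0|P_k|\le\tau_0M^{-n}|Q_k|=\kappa|Q_k|$ and $\kappa\le\tau_0$, we deduce
\begin{align*}
\tau_0\int_{P_k}G(u)&\le2\tau_0|P_k|G(m_k)+2\tau_0\int_{P_k}(u-m_k)^2\\
&\le4\kappa\int_{Q_k}G(u)+8D(P_k,Q_k)+12\tau_0V_k .
\end{align*}
Multiply by $\eps$ and sum over $k$. By \eqref{parts} and \eqref{var}, and since $\eps\tau_0=H^{-2}$, we get $\int_PG(u)\le CH^2E$.

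Finally $\operatorname{diam}P\le CH$, so Lemma \ref{L:poi} gives $\int_P(u-\frac12)^2\le CH^2E$. By \eqref{G},
$$|P|\,G(\tfrac12)\le2\int_PG(u)+2\int_P(u-\tfrac12)^2\le CH^2E .$$
As $|P|\ge cHg^n$, the lemma follows.
\end{proof}

\subsection{Interfaces near $x_1=\Lambda\ell$ are cheap}

We use a different width in each cone. Let
$$h_1:=\Lambda^{q/2}H,\qquad h_2:=\Lambda^{-q/2}H,\qquad\zeta_i(t):=\min\Big\{1,\frac{(t-\Lambda\ell)^+}{h_i}\Big\}.$$
Define $u_0(x):=\zeta_i(x_1)$ in $\Gamma_i$ for $i=1,2$, and $u_0:=1$ elsewhere. Then $u_0=0$ on $P$, and $1-u_0$ has bounded support.

\begin{lemma}\label{L:up}
There is $C_3$ such that $\E_\rho(u_0)\le C_3\,\Lambda^{n-q/2}g^n/H$, provided that $\ell$ is large and that $\theta$, depending on $\ell$, is close to $1/2$.
\end{lemma}

\begin{proof}
Take $\ell\ge h_1$. The set $\{u_0<1\}$ lies in $(\Gamma_1\cup\Gamma_2)\cap\{x_1<(\Lambda+1)\ell\}$, so its measure is $O(\ell)$ as $\ell\to\infty$. The pairs with $|x-y|\ge\ell$ therefore contribute $O(\ell\,T(\ell))=o(1)$ to the energy.

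Consider a pair with $|x-y|<\ell$, $\rho(x)\rho(y)>0$ and $u_0(x)\ne u_0(y)$. We have $u_0<1$ at one of the two points. For large $\ell$, both points are then in $B_R$, hence in the cones. We also have $u_0>0$ at one of them. Thus both belong to the slab
$$\Sigma:=\{(\Lambda-1)\ell<x_1<(\Lambda+2)\ell\}.$$
The projections of $\Gamma_1\cap\Sigma$ and $\Gamma_2\cap\Sigma$ on the $x'$ variables have measures at most $C(\Lambda g)^n$ and $C(\Lambda gM)^n$. Moreover
$$\int_\R\big(\zeta_i(t+z_1)-\zeta_i(t)\big)^2\D t\le z_1^2/h_i,$$
and $J$ has a finite second moment. So the pairs in $\Gamma_1\times\Gamma_1$ contribute at most $C(\Lambda g)^n/h_1$, and those in $\Gamma_2\times\Gamma_2$ at most $C\eps^2(\Lambda gM)^n/h_2$.

If $x\in\Gamma_1\cap\Sigma$ and $y\in\Gamma_2\cap\Sigma$, then
$$y_2-x_2>g\Big(\frac{\Lambda-1}2-\frac{\Lambda+2}4\Big)\ge\frac{\Lambda g}8,$$
and
$$\big(\zeta_1(x_1)-\zeta_2(y_1)\big)^2\le2\big(\zeta_1(x_1)-\zeta_1(y_1)\big)^2+2\,\one_{(\Lambda\ell,\Lambda\ell+h_1)}(y_1).$$
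These pairs contribute at most $C\eps(\Lambda g)^n\big(1/h_1+\tau(\Lambda g/8)h_1\big)$, and $\tau(\Lambda g/8)\le C\Lambda^{-q}\tau_0$ by \eqref{decay}. Finally,
$$\kappa\int G(u_0)\rho\le C\kappa(\Lambda g)^n(h_1+\eps M^nh_2).$$
Adding up and using \eqref{WG}, we obtain
\begin{multline*}
\E_\rho(u_0)\le C(\Lambda g)^n\Big[\frac1{h_1}+\frac{\eps^2M^n}{h_2}+\eps\tau_0\Lambda^{-q}h_1+\kappa h_1+\kappa\eps M^nh_2\Big]\\
+o(1)+\kappa(\tfrac12-\theta)\,|\{u_0<1\}| .
\end{multline*}
By \eqref{param}, each of the five terms in the bracket equals $\Lambda^{-q/2}/H$. The last two terms are as small as we wish if we take $\ell$ large and then $\theta$ close to $1/2$.
\end{proof}

Since $q>2n$, we can fix $\Lambda$ such that \eqref{trunc} holds and $C_3\Lambda^{n-q/2}<c_2$. We then fix $g$, $\ell$ and $\theta$ as above. Lemmas \ref{L:low} and \ref{L:up} give the barrier
\begin{equation}\label{barrier}
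\E_\rho(u_0)<\inf\Big\{\E_\rho(u):\ 0\le u\le1,\ \int_Pu\rho=\frac{|P|}2\Big\}.
\end{equation}

\section{The case of light tails: proofs of Theorem \ref{T:neg} and Corollary \ref{C}}\label{S6}

\begin{proof}[Proof of Theorem \ref{T:neg}]
We keep the data fixed at the end of Section \ref{S5}.

\step{Step 1: approximation of $\rho$ by starshaped obstacles}
Choose $\chi_j\in C^\infty(\mathbb S^{N-1},[0,1])$, compactly supported in $(\Gamma_1\cup\Gamma_2)\cap\mathbb S^{N-1}$, such that
$$\chi_j\rightharpoonup\one_{\Gamma_1}+\eps\one_{\Gamma_2}\ \text{ on }\mathbb S^{N-1},\qquad|\{0<\chi_j<1\}|\to0 .$$
To do so, cut $\Gamma_2\cap\mathbb S^{N-1}$ into small cells, keep a fraction $\eps$ of each cell, add $\Gamma_1\cap\mathbb S^{N-1}$, and smooth the indicator function of the resulting set. Let
$$R_j(\omega):=R-\chi_j(\omega)\Big(R-\frac{\ell}{2\omega_1}\Big),\qquad K_j:=\{r\omega:\ \omega\in\mathbb S^{N-1},\ 0\le r\le R_j(\omega)\}.$$
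The function $R_j$ is smooth and positive, so $K_j$ is starshaped with $C^\infty$ boundary. Let $\Omega_j=\R^N\setminus K_j$ and $\rho_j=\one_{\Omega_j}$. Then $\Omega_j\subset Z$, $\rho_j\rightharpoonup\rho$, and $\rho_j=\rho$ a.e. outside $B_R$. It follows that $J*\rho_j\to J*\rho$ uniformly in $\R^N$. By Lemma \ref{L:mass} and \eqref{small}, for large $j$,
\begin{equation}\label{reg}
\min\{J*\rho,\ J*\rho_j\}\ge c_1\eps/2\ge4\kappa\ge2\max f'\qquad\text{in }Z .
\end{equation}
In particular \eqref{R} holds in $\Omega_j$.

\step{Step 2: the barrier persists}
The function $J(x-y)(u_0(x)-u_0(y))^2$ is integrable on $\R^{2N}$, and $\rho_j\otimes\rho_j\rightharpoonup\rho\otimes\rho$. Hence $\E_{\rho_j}(u_0)\to\E_\rho(u_0)$. We claim that, for large $j$, every $v:\R^N\to[0,1]$ satisfies
\begin{equation}\label{barj}
\int_Pv\rho_j=\frac{|P|}2\quad\Longrightarrow\quad\E_{\rho_j}(v)>\E_{\rho_j}(u_0).
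\end{equation}
Otherwise there are functions $v_j$ violating \eqref{barj} along a subsequence. We may assume that $v_j\rho_j$ converges weakly-$*$. The limit lies between $0$ and $\rho$, so it equals $v\rho$ with $0\le v\le1$. Then $\int_Pv\rho=|P|/2$. By \eqref{reg} and Lemma \ref{L:lsc}, we have $\E_\rho(v)\le\E_\rho(u_0)$, which contradicts \eqref{barrier}.

We fix $j$ such that \eqref{reg} and \eqref{barj} hold and $\int_P\rho_j>|P|/2$. From now on $K=K_j$ and $\Omega=\Omega_j$.

\step{Step 3: a local minimiser}
Minimise $\E$ over the set
$$\mathcal C:=\Big\{v:\Omega\to[0,1]\text{ measurable},\ \int_{P\cap\Omega}v\le\frac{|P|}2\Big\}.$$
This set is weakly-$*$ compact and contains $u_0$, but not the constant $1$. By \eqref{reg} and Lemma \ref{L:lsc}, applied with a constant sequence of densities, there is a minimiser $u$. Since $\E(u)\le\E(u_0)$, property \eqref{barj} shows that $\int_{P\cap\Omega}u<|P|/2$. So $u$ is a local minimiser in the sense of the theorem.

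Let $v:\Omega\to[0,1]$ be equal to $u$ outside a ball. Then $u+t(v-u)\in\mathcal C$ for small $t>0$, and differentiating at $t=0^+$ gives
$$\int_\Omega\big(Lu+f(u)\big)(v-u)\le0 .$$
Thus, up to null sets, $Lu+f(u)$ can be positive only where $u=1$, and negative only where $u=0$. But $Lu+f(u)=Lu\le0$ where $u=1$, and $Lu+f(u)=Lu\ge0$ where $u=0$. Hence $Lu+f(u)=0$ a.e. in $\Omega$.

By \eqref{R}, $u$ has a continuous representative in $\overline\Omega$. It tends to $1$ at infinity by Lemma \ref{L:fin}(ii). It is not constant, since $1\notin\mathcal C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The function $t\mapsto\log J(e^t)+4t$ is concave. If it is non-decreasing, then \eqref{H} holds and $J(r)\ge cr^{-4}$ for large $r$. In this case (iii) is true, and so are (i) and (ii) by Theorem \ref{T:pos}. Otherwise, concavity gives $J(r)\le Cr^{-4-\delta}$ for large $r$ and some $\delta>0$. Then \eqref{M} holds with $q=2+\delta/2$. In this case (iii) is false, and so are (i) and (ii) by Theorem \ref{T:neg}.
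\end{proof}

\section{The case of discontinuous solutions: proof of Theorem \ref{T:cvx}}\label{S7}

\subsection{Convex obstacles}

We use two known facts, valid under the assumptions of part (i). Let $J_1(t)=\int J(t,z')\D z'$. First, there is a continuous increasing $\phi:\R\to(0,1)$ with $\phi(-\infty)=0$, $\phi(+\infty)=1$ and $J_1*\phi-\phi+f(\phi)\ge0$; see \cite{BFRW} and \cite[Section 1.2]{BCHV}. Second, \eqref{P} has no solution in $C(\overline\Omega)$ other than $1$ \cite[Theorem 2.2]{BCHV}.

Let $w_r(x):=\phi(\operatorname{dist}(x,K)+r)$. Fix $x\in\Omega$, let $\nu$ be the gradient of $\operatorname{dist}(\cdot,K)$ at $x$, and let $t=\operatorname{dist}(x,K)+r$. By convexity, $w_r(y)\ge\phi(t+\nu\cdot(y-x))$ for all $y$, and $\nu\cdot(y-x)<0$ for $y\in K$. Hence
$$Lw_r(x)\ge\int_{\R^N}J(x-y)\big(\phi(t+\nu\cdot(y-x))-\phi(t)\big)\D y\ge-f(w_r(x)).$$
So each $w_r$ is a sub-solution in the whole of $\Omega$, as is the constant $0$.

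Let $u$ be a measurable solution of \eqref{P}. Choose $R$ and $\delta$ such that $u\ge1-\delta$ outside $B_R$ and $f'\le-c<0$ in $[1-\delta,1]$. For any sub-solution $w$ with values in $[0,1]$, we have the following two properties, in which inequalities are meant a.e.

(a) \emph{If $w\le u$ in $\Omega\cap B_R$, then $w\le u$ in $\Omega$.} Suppose that $m:=\operatorname{ess\,sup}(w-u)>0$. Where $w>u$ we have $|x|\ge R$, and so
$$0\le L(w-u)+f(w)-f(u)\le m-(1+c)(w-u).$$
This gives $m\le m/(1+c)$, which is absurd.

(b) \emph{If $w\le u$ in $\Omega$, then either $w=u$ or $\operatorname{ess\,inf}_{\Omega\cap B_R}(u-w)>0$.} The continuous function $V=J*((u-w)\one_\Omega)$ satisfies $V\le C(u-w)$ in $\Omega$. If $V(x)>0$ at some $x\in\overline\Omega$, then $u>w$ in $\Omega$ near $x$, and so $V>0$ in $B_{r_0}(x)$. As $\overline\Omega$ is connected, $V$ is either zero or positive throughout $\overline\Omega$. This proves (b).

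By (b) with $w=0$, followed by (a), we have $w_r\le u$ for very negative $r$. Let $r^*=\sup\{r:w_r\le u\}$, and suppose that $r^*<\infty$. Then $w_{r^*}\le u$. We cannot have $u=w_{r^*}$, since this would be a continuous solution different from $1$. By (b) and (a), it follows that $w_r\le u$ for some $r>r^*$, a contradiction. Thus $r^*=\infty$ and $u=1$ a.e. This proves part (i).

\subsection{Non-convex planar obstacles}

Under the assumptions of part (ii), some segment joining two interior points of $K$ meets $\Omega$. We choose coordinates in which these points are $(\pm l,0)$, and $b>0$ such that the closed discs of radius $3b$ around them lie in the interior of $K$.

\step{Step 1: a bridge with concave sides}
Let $\Pi=[-l,l]\times[-2b,2b]$. Let $O_\pm$ be the open discs of radius $\varrho$ centred at $(0,\pm(\varrho+b))$, where $2b\varrho>l^2+b^2$. Set $F=\Pi\setminus(O_+\cup O_-)$. Then $|F\cap\Omega|>0$. The compact set $\partial\Pi$ lies in the open set $\operatorname{int}K\cup O_+\cup O_-$. So there is $r\in(0,b)$ such that
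$$B_r(x)\cap(\Omega\setminus F)\subset O_\pm\qquad\text{for all }x\in F\text{ with }\pm x_2\ge0 .$$
If $x$ lies outside an open disc of radius $\lambda\varrho$, this disc contains at most half of each circle $\partial B_s(x)$. For $s\le\lambda\varrho$ it contains at most the fraction
$$\frac1\pi\arccos\frac{s}{2\lambda\varrho}\le\frac12-\frac{s}{2\pi\lambda\varrho}.$$
Let $A_\lambda=\lambda(F\cap\Omega)$. Since $T(\lambda r)=o(1/\lambda)$, we obtain for large $\lambda$ and all $x\in A_\lambda$ that
$$\int_{\lambda\Omega\setminus A_\lambda}J(x-y)\D y\le\frac12-\frac c\lambda+T(\lambda r)=:\gamma<\frac12 .$$
From now on, $L$ and $\E$ refer to the domain $\lambda\Omega$.

\step{Step 2: a super-solution}
Pick $\mu\in(0,1)$ and $\theta\in(0,1/2)$ with $\mu\theta>\gamma$. For small $\delta$, set $f(s)=\mu(s-\theta)$ on $[\delta,1-\delta]$. Extend $f$ to $[0,1]$ so that $|f|\le1$, $f'\le\mu$, and the pointwise conditions in \eqref{B} hold. If $\delta$ is small enough, then $\int_0^1f>0$ and $f(\delta)\le-\gamma$. The function $\bar u$ equal to $\delta$ in $A_\lambda$ and to $1$ elsewhere then satisfies $L\bar u+f(\bar u)\le0$ in $\lambda\Omega$.

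\step{Step 3: conclusion}
Let $\beta=2+\max|f'|$, and define $v_0=\bar u$ and $v_{k+1}=v_k+\beta^{-1}(Lv_k+f(v_k))$. This scheme preserves the order and fixes $0$. So $(v_k)$ decreases to a solution $u$ of $Lu+f(u)=0$ with $0\le u\le\bar u$. By induction $1-v_k\in L^2$, and
$$\E(v_{k+1})-\E(v_k)\le\big(-\beta+1+\tfrac12\max|f'|\big)\|v_{k+1}-v_k\|_{L^2}^2\le0 .$$
By Fatou's lemma, $\E(u)\le\E(\bar u)<\infty$. Lemma \ref{L:fin}(ii) shows that $u\to1$ at infinity, while $u\le\delta$ in $A_\lambda$. This proves part (ii). \qed

\end{document}
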